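\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\gt}{gt}
\DeclareMathOperator{\OSpec}{OSpec}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
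\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Leapfrogs and unbounded Orlov spectra]{Leapfrogs and unbounded Orlov spectra of varieties and quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Orlov by showing that the derived category of a smooth proper variety has generators of arbitrarily large generation time, unless the variety is a point or a curve of genus at most one. For quivers, such generators exist precisely in wild type.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a variety over an algebraically closed field $k$, and let $G$ be a generator of $\Db(\coh X)$. By a theorem of Rouquier \cite[thm.\ 7.38]{Rouquier}, a fixed number of cones suffices to build every object from $G$. The least such number is the generation time of $G$, and the set of all generation times is the Orlov spectrum. Its minimum is the Rouquier dimension.

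Orlov introduced this invariant in \cite{Orlov} and asked whether it is bounded above, for smooth as well as for singular $X$. In other words, is there a number of cones which works for all generators at once?

We show that there is none if $X$ is proper of dimension at least two, or a smooth proper curve of genus at least two. This decides the question for every smooth proper variety. The slow generators are made from zigzags of extensions, which we call leapfrogs after the similar configurations of arcs used by Gratz, Holm, and J\o rgensen \cite{GHJ} to control precovers in cluster categories of type $A_\infty$. Subsection \ref{subsec:A} fixes terminology, Subsection \ref{subsec:B} explains the construction, and Subsection \ref{subsec:C} states its consequences.

The closest earlier results are these:
\begin{itemize}
\setlength\itemsep{4pt}

\item The spectrum is $\{1,2\}$ for $\mathbb{P}^1$, it is $\{1,2,3,4\}$ for an elliptic curve, and it is $\{0,\ldots,n-1\}$ for a quiver of type $A_n$, see \cite{Orlov} and \cite{BFK}. In the last example, large generation times are obtained by enlarging the category.

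\item The spectrum is finite for the singularity categories of isolated hypersurface singularities \cite{BFK} and of several further classes of local rings \cite{Takahashi}. It is also finite for completions of discrete cluster categories, where Murphy \cite{Murphy} bounds generation times by lengths of zigzags of arcs.

\item Elagin and Lunts \cite{EL} showed that families of mutually orthogonal bundles give many proper thick subcategories on curves of higher genus. Our generators arise from such a family by adding a single object.

\end{itemize}
We know of no smooth proper variety whose spectrum has previously been shown to be infinite.

\subsection{Orlov spectra}
\label{subsec:A}

Throughout, $k$ is an algebraically closed field. Varieties are integral separated schemes of finite type over $k$, quivers are finite and acyclic, and $\Db(kQ)$ is the bounded derived category of finite dimensional representations of a quiver $Q$.

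\begin{Definition}[Generation time]
Let $G$ be an object of a triangulated category $\cT$ with suspension $\Sigma$. Let $\gen{G}_1$ consist of the direct summands of finite direct sums of objects $\Sigma^i G$. Let $\gen{G}_{n+1}$ consist of the direct summands of objects $C$ which sit in a triangle $C' \to C \to C'' \to \Sigma C'$ with $C' \in \gen{G}_n$ and $C'' \in \gen{G}_1$.

We call $G$ a \emph{generator} if $\cT = \bigcup_n \gen{G}_n$, and a \emph{strong generator} if $\cT = \gen{G}_n$ for some $n$. The \emph{generation time} of a strong generator is
\[
  \gt(G) = \min \{ t \geqslant 0 \mid \gen{G}_{t+1} = \cT \}.
\]
The \emph{Orlov spectrum} $\OSpec \cT$ is the set of generation times of strong generators.
\end{Definition}

The octahedral axiom gives
\begin{equation}
\label{equ:product}
  H \in \gen{G}_a \;\Longrightarrow\; \gen{H}_b \subseteq \gen{G}_{ab}.
\end{equation}
So if one generator is strong, then all are. This applies to $\Db(\coh X)$ by Rouquier's theorem, and to $\Db(kQ)$ because $\gt(kQ) \leqslant 1$.

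\subsection{Leapfrogs in abelian categories}
\label{subsec:B}

It was shown in \cite[thm.\ 3.1]{GHJ} that the existence of precovers with respect to a set of diagonals of an $\infty$-gon is decided by how the diagonals approach the limit points. For a triangulation, the approach has to be by fountains or leapfrogs \cite[thm.\ 0.5]{GHJ}. A leapfrog closes in on its limit point from both sides, as in Figure \ref{fig:leapfrog}, so any given diagonal crosses only a finite stretch of it.

Our construction has a similar finiteness property, a speed limit: a round of precovers can advance only a bounded distance along a leapfrog. It is the name and the picture of an $\infty$-gon with a limit point which we take from \cite{GHJ}; the theorems of that paper are not needed in the proofs. The triangles in Figure \ref{fig:leapfrog} depict the short exact sequences defined below.

\begin{figure}
\begin{center}
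\begin{tikzpicture}[scale=3.2]
  \draw (0,0) circle (1);
  \foreach \a in {-115,-65,-150,-30,178,2,150,30,128,52,114,66}
    \draw (\a:0.97) -- (\a:1.03);
  \draw (-115:1) -- node[fill=white,inner sep=1pt] {\scriptsize $S_0$} (-65:1);
  \draw (-150:1) -- node[fill=white,inner sep=1pt] {\scriptsize $S_1$} (-65:1);
  \draw (-150:1) -- node[fill=white,inner sep=1pt] {\scriptsize $S_2$} (-30:1);
  \draw (178:1) -- node[fill=white,inner sep=1pt] {\scriptsize $S_3$} (-30:1);
  \draw (178:1) -- node[fill=white,inner sep=1pt] {\scriptsize $S_4$} (2:1);
  \draw (2:1) -- (150:1) -- (30:1) -- (128:1) -- (52:1) -- (114:1) -- (66:1);
  \node at (-133:1.14) {$M_0$};
  \node at (-47:1.14) {$M_1$};
  \node at (-166:1.14) {$M_2$};
  \node at (-14:1.14) {$M_3$};
  \node at (164:1.14) {$M_4$};
  \draw[fill=white] (90:1) circle (0.03);
  \draw[thick,dotted] (80:1.08) arc (80:100:1.08);
\end{tikzpicture}
\end{center}
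\caption{A leapfrog converging to the limit point at the top. Its triangles have sides $S_j$, $S_{j+1}$, $M_j$, and the edges $M_j$ alternate between left and right.}
\label{fig:leapfrog}
\end{figure}

\begin{Setup}
\label{setup:A}
Let $\cG$ be a $k$-linear Grothendieck category and $\cA$ its subcategory of noetherian objects. In the applications, $\cA$ is $\coh X$ or the category of finite dimensional representations of a quiver.

A \emph{brick} is an object $B \in \cA$ with $\End(B) = k$. Two objects are \emph{orthogonal} if there are no non-zero morphisms between them in either direction.
\end{Setup}

\begin{Definition}[Leapfrogs and anchors]
\label{def:leapfrog}
A \emph{leapfrog} in $\cA$ consists of pairwise orthogonal bricks $S_0, S_1, S_2, \ldots$ and non-split short exact sequences
\begin{align*}
  0 \to S_{j+1} \to M_j \to S_j \to 0 & \quad \text{for $j$ even,} \\
  0 \to S_j \to M_j \to S_{j+1} \to 0 & \quad \text{for $j$ odd.}
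\end{align*}
An \emph{anchor} for the leapfrog is a finite set $\cY$ of pairwise orthogonal bricks, each of which is orthogonal to $M_0$ and to $S_j$ for all $j \geqslant 1$. We write $Y$ for the direct sum of the objects of $\cY$ and set
\[
  G_n = Y \oplus M_0 \oplus \cdots \oplus M_{n-1} \oplus S_n.
\]
\end{Definition}

There may be non-zero morphisms $Y \to S_0$, so $Y \oplus S_0$ can be a generator. Then so is $G_n$, since $S_0$ can be recovered by working down the leapfrog from $S_n$. Our first result says that there is no substantial shortcut: the generation time tends to infinity as $S_n$ converges to the limit point.

\begin{Theorem}[=Theorem \ref{T:criterion}]
\label{thm:A}
Let a leapfrog with an anchor be given, and suppose that $Y \oplus S_0$ is a strong generator of $\Db(\cA)$ with generation time $t$. If $m \geqslant 1$ and $n = 2m+2$, then $G_n$ is a strong generator and
\[
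  m \leqslant \gt(G_n) < (n+1)(t+1).
\]
In particular, $\OSpec \Db(\cA)$ is infinite.
\end{Theorem}

\subsection{Orlov spectra of varieties and quivers}
\label{subsec:C}

The answer to Orlov's question is the following.

\begin{Theorem}[=Theorem \ref{T:varieties}]
\label{thm:B}
Let $X$ be a proper variety.
\begin{enumerate}
\setlength\itemsep{4pt}
\item If $\dim X \geqslant 2$, then $\OSpec \Db(\coh X)$ is infinite.
\item If $X$ is smooth, then $\OSpec \Db(\coh X)$ is finite if and only if $X$ is a point or a curve of genus $0$ or $1$.
\end{enumerate}
\end{Theorem}

For quivers, boundedness detects the representation type.

\begin{Theorem}[=Theorem \ref{T:quivers}]
\label{thm:C}
Let $Q$ be a connected quiver. Then $\OSpec \Db(kQ)$ is finite if and only if $Q$ is of Dynkin or extended Dynkin type.
\end{Theorem}

Orlov also asked whether the spectrum is an interval of integers. We do not decide this, nor do we treat non-proper varieties or singular curves.

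Section \ref{sec:ghosts} uses precovers to produce ghost morphisms, and Section \ref{sec:leapfrog} moves them along a leapfrog to obtain Theorem \ref{thm:A}. Theorem \ref{thm:C} is proved in Section \ref{sec:quivers}, which contains the smallest example, and Theorem \ref{thm:B} in Section \ref{sec:varieties}.

\section{Ghosts and precovers}
\label{sec:ghosts}

Our lower bounds rest on the well known Ghost Lemma, see \cite[lem.\ 4.11]{Rouquier} and \cite[sec.\ 2]{BFK}. We recall it in the form we need.

\begin{Definition}[Ghosts]
Let $G$ be an object of a triangulated category $\cT$. A morphism $f$ is a \emph{$G$-ghost} if $\Hom(\Sigma^i G, f) = 0$ for each $i \in \ZZ$. The $G$-ghosts form an ideal, and a morphism is a $(G \oplus G')$-ghost if and only if it is both a $G$-ghost and a $G'$-ghost.
\end{Definition}

\begin{Lemma}
\label{L:ghost}
\begin{enumerate}
\setlength\itemsep{4pt}
\item Let $A \to M \to B \to \Sigma A$ be a triangle. If $f$ is an $A$-ghost and $f'$ is a $B$-ghost, then $f'f$ is an $M$-ghost whenever it is defined.
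\item If $C \in \gen{G}_m$, then each composition of $m$ $G$-ghosts starting at $C$ is zero.
\item Suppose that $\cT$ is $k$-linear and that $\bigoplus_i \Hom(\Sigma^i G, C)$ is finite dimensional for each $C$. If each composition of $m$ $G$-ghosts is zero, then $\gen{G}_m = \cT$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Given $\varphi$ with source $\Sigma^i M$, the morphism $f\varphi$ vanishes on $\Sigma^i A$. It therefore factors through $\Sigma^i B$, whence $f'f\varphi = 0$.

(ii) By (i) and induction, a composition of $m$ $G$-ghosts is a $C$-ghost. Apply this to the identity of $C$.

(iii) Each object $C$ has a $\gen{G}_1$-precover, that is, a morphism $P \to C$ with $P \in \gen{G}_1$ through which all morphisms from $\gen{G}_1$ to $C$ factor. The morphism from $C$ to its cone is a $G$-ghost. Iterating $m$ times gives $C \to C_m$ with cocone in $\gen{G}_m$. This morphism is zero, so $C$ is a direct summand of the cocone.
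\end{proof}

We return to Setup \ref{setup:A} and work in the unbounded derived category $\D(\cG)$. For $B \in \cG$ and $C \in \D^{\geqslant 0}(\cG)$ we have $\Hom(B,C) = \Hom(B,H^0 C)$, and $\Hom(\Sigma^i B, C) = 0$ for $i > 0$.

\begin{Definition}[Free objects]
Let $\cB$ be a finite set of pairwise orthogonal bricks. An object $C \in \D(\cG)$ is \emph{$\cB$-free} if $C \in \D^{\geqslant 0}(\cG)$ and $\Hom(B,H^0 C) = 0$ for each $B \in \cB$.
\end{Definition}

The construction in the next lemma is a familiar one. It is a step in the tower used by Rickard in \cite[sec.\ 5]{Rickard}, and for hereditary $\cG$ and $C \in \cG$ it is the universal extension.

\begin{Lemma}
\label{L:precover}
If $C$ is $\cB$-free, then there is a morphism $f \colon C \to C'$ such that $C'$ is $\cB$-free, $H^0(f)$ is a monomorphism, and $f$ is a $B$-ghost for each $B \in \cB$.
\end{Lemma}

\begin{proof}
Set
\[
  P = \bigoplus_{B \in \cB} \, \bigoplus_{i \geqslant 1} \Hom(\Sigma^{-i}B, C) \otimes_k \Sigma^{-i} B
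\]
and complete the evaluation morphism to a triangle $P \xrightarrow{e} C \xrightarrow{f} C' \to \Sigma P$. Since $C$ is $\cB$-free, there are no non-zero morphisms $\Sigma^{-i} B \to C$ with $B \in \cB$ and $i \leqslant 0$. So $e$ is a precover with respect to all suspensions of the objects of $\cB$, and $f$ is a $B$-ghost for each $B \in \cB$.

We have $P \in \D^{\geqslant 1}(\cG)$. The long exact cohomology sequence shows that $C' \in \D^{\geqslant 0}(\cG)$ and that $H^0(f)$ is a monomorphism. For $B \in \cB$ there is an exact sequence
\[
  0 = \Hom(B,C) \to \Hom(B,C') \to \Hom(B,\Sigma P) \to \Hom(B,\Sigma C).
\]
The noetherian object $B$ has endomorphism ring $k$ and is orthogonal to the other objects of $\cB$, so
\[
  \Hom(B,\Sigma P) = \Hom(B,H^1 P) \cong \Hom(\Sigma^{-1}B, C).
\]
Under this identification the last map in the sequence is, up to sign, the isomorphism given by $\Sigma$. Hence $\Hom(B,C') = 0$.
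\end{proof}

\section{Generation time along a leapfrog}
\label{sec:leapfrog}

Our goal here is Theorem \ref{thm:A}. The first step is an elementary fact about extensions of bricks, compare \cite[sec.\ 1]{Ringel76}.

\begin{Lemma}
\label{L:bricks}
Let $0 \to A \to M \to B \to 0$ and $0 \to A' \to M' \to B' \to 0$ be non-split exact sequences whose end terms belong to a set of pairwise orthogonal bricks. Suppose that $A \neq B'$ and $B \neq A'$.
\begin{enumerate}
\setlength\itemsep{4pt}
\item If $\Hom(M,M') \neq 0$, then $A = A'$ and $B = B'$.
\item If the two sequences coincide, then $M$ is a brick.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\Hom(A,B') = 0$, a morphism $f \colon M \to M'$ induces $a \colon A \to A'$ and $b \colon B \to B'$. Suppose that $a = 0$. Then $f$ factors through a morphism $h \colon B \to M'$ which lifts $b$. A non-zero $b$ would be invertible, and $h$ would split the second sequence. So $b = 0$ and $h$ factors through $A'$, which forces $h = 0$ and $f = 0$. Dually, $b = 0$ implies $f = 0$. This gives (i). In (ii), the morphism $a$ is a scalar $\lambda$, and the argument shows $f - \lambda = 0$.
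\end{proof}

\begin{Setup}
Fix a leapfrog with an anchor $\cY$ and an even integer $n \geqslant 4$. For even $j$ with $2 \leqslant j \leqslant n$, set
\[
  \cB_j = \cY \cup \{ M_0, \ldots, M_{j-1} \} \cup \{ S_{j+1}, \ldots, S_n \}.
\]
In Figure \ref{fig:leapfrog}, this amounts to cutting along $S_j$ and keeping the edges below the cut and the diagonals above it.
\end{Setup}

\begin{Lemma}
\label{L:cut}
\begin{enumerate}
\setlength\itemsep{4pt}
\item The set $\cB_j$ consists of pairwise orthogonal bricks.
\item If $j \leqslant n-2$, then each $\cB_j$-free object is $\cB_{j+2}$-free.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) In the sequences of Definition \ref{def:leapfrog}, the subobjects have odd indices and the quotients have even indices. So the $M_i$ are pairwise orthogonal bricks by Lemma \ref{L:bricks}. For $i < j$, the object $M_i$ is an extension of two of $S_0, \ldots, S_j$, so it is orthogonal to $S_{j+1}, \ldots, S_n$. The objects of $\cY$ are orthogonal to $M_0$ and to all $S_i$ with $i \geqslant 1$, hence also to all $M_i$ with $i \geqslant 1$.

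(ii) Let $C$ be $\cB_j$-free. As $j-1$ is odd, $S_j$ is a quotient of $M_{j-1} \in \cB_j$, and therefore $\Hom(S_j, H^0 C) = 0$. The same holds for $S_{j+1}, S_{j+2} \in \cB_j$. Hence $\Hom(M_j, H^0 C) = \Hom(M_{j+1}, H^0 C) = 0$. All other objects of $\cB_{j+2}$ belong to $\cB_j$.
\end{proof}

The next proposition is the speed limit. It produces a $G_n$-ghost at the price of moving the cut by two places.

\begin{Proposition}
\label{P:step}
Let $j$ be even with $2 \leqslant j \leqslant n-2$, and let $C$ be $\cB_j$-free. There is a $G_n$-ghost $f \colon C \to C'$ such that $C'$ is $\cB_{j+2}$-free and $H^0(f)$ is a monomorphism.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{L:precover} twice with the set $\cB_j$ to get $C \xrightarrow{f_1} C_1 \xrightarrow{f_2} C_2$. By Lemma \ref{L:cut}(ii), the object $C_2$ is $\cB_{j+2}$-free. Apply Lemma \ref{L:precover} with the set $\cB_{j+2}$ to get $f_3 \colon C_2 \to C'$, and set $f = f_3 f_2 f_1$. Then $C'$ is $\cB_{j+2}$-free and $H^0(f)$ is a monomorphism. We check that $f$ is a ghost for each summand of $G_n$.
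\begin{itemize}
\setlength\itemsep{4pt}
\item The objects of $\cY$, the $M_i$ with $i < j$, and $S_n$ belong to $\cB_j$. So $f_1$ is a ghost for them.
\item The object $M_j$ belongs to $\cB_{j+2}$. So $f_3$ is an $M_j$-ghost.
\item If $j < i < n$, then $M_i$ is an extension of two objects of $\cB_j$. So $f_2 f_1$ is an $M_i$-ghost by Lemma \ref{L:ghost}(i). \qedhere
\end{itemize}
\end{proof}

\begin{Theorem}
\label{T:criterion}
Suppose that $Y \oplus S_0$ is a strong generator of $\Db(\cA)$ with generation time $t$. If $m \geqslant 1$ and $n = 2m+2$, then $G_n$ is a strong generator and $m \leqslant \gt(G_n) < (n+1)(t+1)$. In particular, $\OSpec \Db(\cA)$ is infinite.
\end{Theorem}

\begin{proof}
Descending induction on $j$, using the sequences of the leapfrog, gives $S_j \in \gen{G_n}_{n-j+1}$ for $0 \leqslant j \leqslant n$. So $Y \oplus S_0 \in \gen{G_n}_{n+1}$, and the upper bound follows from \eqref{equ:product}.

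The object $S_{n+1}$ is orthogonal to the objects of $\cY$ and to $S_0, \ldots, S_n$, so it is $\cB_2$-free. Apply Proposition \ref{P:step} successively for $j = 2, 4, \ldots, 2m$. This gives $m$ composable $G_n$-ghosts in $\D(\cG)$ starting at $S_{n+1}$. Their composition induces a monomorphism on $H^0$, so it is non-zero. By Lemma \ref{L:ghost}(ii), we have $S_{n+1} \notin \gen{G_n}_m$ in $\D(\cG)$. The same then holds in $\Db(\cA)$, since the canonical functor $\Db(\cA) \to \D(\cG)$ is exact. Hence $\gt(G_n) \geqslant m$.
\end{proof}

\begin{Remark}
The alternation of sides in a leapfrog is essential. If the first two sequences were $0 \to S_1 \to M_0 \to S_0 \to 0$ and $0 \to S_2 \to M_1 \to S_1 \to 0$, then there would be a morphism $M_1 \to M_0$ with cokernel $S_0$. In a hereditary category, $S_0$ would be a summand of its cone, and $\gt(G_n)$ would stay bounded.
\end{Remark}

In hereditary categories, the sequences of a leapfrog need not be written down.

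\begin{Lemma}
\label{L:hereditary}
Let $\cA$ be hereditary, let $S_0, S_1, \ldots$ be pairwise orthogonal bricks, and let $Y \subsetneq S_0$ be a brick which is orthogonal to $S_j$ for all $j \geqslant 1$. Suppose that
\[
  \Hom(Y,S_0) \cong k, \qquad \Ext^1(Y,S_1) \neq 0, \qquad \Ext^1(S_i,S_j) \neq 0
\]
for all distinct $i,j \geqslant 1$. Then the $S_j$ are part of a leapfrog with anchor $\{ Y \}$.
\end{Lemma}

\begin{proof}
For $j \geqslant 1$, define $M_j$ by any non-split sequence of the required form. The restriction $\Ext^1(S_0,S_1) \to \Ext^1(Y,S_1)$ is surjective because $\cA$ is hereditary. Define $M_0$ by a class with non-zero restriction. Then the inclusion $Y \to S_0$ does not lift to $M_0$. As it spans $\Hom(Y,S_0)$ and $\Hom(Y,S_1) = 0$, we get $\Hom(Y,M_0) = 0$. Finally, $\Hom(S_0,Y) = 0$ since $Y$ is a proper subobject of the brick $S_0$. Together with $\Hom(S_1,Y) = 0$ this gives $\Hom(M_0,Y) = 0$.
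\end{proof}

\section{Orlov spectra of quivers}
\label{sec:quivers}

We now turn to Theorem \ref{thm:C}. Let $K_r$ be the quiver with two vertices and $r$ arrows from the first to the second.

\begin{Proposition}
\label{P:Kronecker}
If $r \geqslant 3$, then $\OSpec \Db(kK_r)$ is infinite.
\end{Proposition}

\begin{proof}
For a non-zero subspace $V \subseteq k^r$, let $R_V$ be the representation with $V$ at the source and $k$ at the sink, on which the arrows act by the $r$ coordinate functions. A morphism $R_V \to R_{V'}$ which is the scalar $\lambda$ at the sink must be $v \mapsto \lambda v$ at the source. Hence $\Hom(R_V,R_{V'})$ is $k$ if $V \subseteq V'$, and is zero otherwise. If $x \neq x'$ are lines, then the Euler form gives $\dim \Ext^1(R_x,R_{x'}) = r-2 > 0$.

Choose a plane $V \subset k^r$, a line $x \subset V$, and distinct lines $x_1, x_2, \ldots$ not contained in $V$. The objects
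\[
  Y = R_x, \qquad S_0 = R_V, \qquad S_j = R_{x_j} \quad (j \geqslant 1)
\]
satisfy the assumptions of Lemma \ref{L:hereditary}. The quotient $S_0/Y$ is the simple representation at the source. The kernel of the surjection from $Y$ onto it is the simple representation at the sink. So $Y \oplus S_0$ is a generator, and Theorem \ref{T:criterion} applies.
\end{proof}

Recall that an indecomposable representation $E$ of $Q$ is \emph{exceptional} if $\Ext^1(E,E) = 0$. Then $\End(E) = k$. Let $E^{\perp} \subseteq \Db(kQ)$ consist of the objects $C$ with $\Hom(\Sigma^i E, C) = 0$ for all $i$. The inclusion of $E^{\perp}$ has an exact left adjoint $\pi$, which vanishes on $E$ and restricts to the identity on $E^{\perp}$. For each $C$ there is a triangle
\begin{equation}
\label{equ:projection}
  P \to C \to \pi C \to \Sigma P \quad \text{with } P \in \gen{E}_1.
\end{equation}

\begin{Lemma}
\label{L:perpendicular}
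Let $E$ be exceptional.
\begin{enumerate}
\setlength\itemsep{4pt}
\item If $H$ is a strong generator of $E^{\perp}$, then $E \oplus H$ is a strong generator of $\Db(kQ)$ and $\gt(E \oplus H) \geqslant \gt(H)$.
\item If $G$ is a generator of $\Db(kQ)$ with $E \in \gen{G}_1$, then $\pi G$ is a strong generator of $E^{\perp}$ and $\gt(G) \leqslant 2\gt(\pi G) + 2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The triangles \eqref{equ:projection} show that $E \oplus H$ is a strong generator. The inequality holds because $\pi$ maps $\gen{E \oplus H}_n$ into $\gen{H}_n$.

(ii) The functor $\pi$ maps $\gen{G}_n$ into $\gen{\pi G}_n$, so $\pi G$ is a strong generator, say with generation time $s$. We have $\pi G \in \gen{G}_2$ by \eqref{equ:projection}, whence $E^{\perp} \subseteq \gen{G}_{2s+2}$ by \eqref{equ:product}. Using \eqref{equ:projection} again gives $\Db(kQ) = \gen{G}_{2s+3}$.
\end{proof}

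\begin{Theorem}
\label{T:quivers}
Let $Q$ be a connected quiver. Then $\OSpec \Db(kQ)$ is finite if and only if $Q$ is of Dynkin or extended Dynkin type.
\end{Theorem}

\begin{proof}
{\em Case A: $Q$ is of Dynkin type.} Up to suspension there are finitely many indecomposable objects, hence finitely many subcategories $\gen{G}_1$. So the spectrum is finite. This argument also covers disjoint unions of Dynkin quivers.

{\em Case B: $Q$ is of extended Dynkin type.} The complexes with regular cohomology form a proper thick subcategory. So a generator $G$ has a summand which is a suspension of an indecomposable preprojective or preinjective representation. After applying powers of $\Sigma$ and of the Auslander--Reiten translation, we can assume that this summand is the indecomposable projective $E$ at a vertex $v$. Then $E^{\perp} \simeq \Db(kQ_v)$, where $Q_v$ is obtained by deleting $v$ and is a disjoint union of Dynkin quivers. There are finitely many vertices, so Case A and Lemma \ref{L:perpendicular}(ii) bound $\gt(G)$ independently of $G$.

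{\em Case C: $Q$ is wild.} We use induction on the number of vertices. For two vertices the spectrum is infinite by Proposition \ref{P:Kronecker}. With three or more vertices, $Q$ has a regular exceptional representation by \cite{Ringel88}, and hence a quasi-simple regular exceptional representation $E$. By a theorem of Strauss \cite{Strauss}, the perpendicular category of such an $E$ is the category of representations of a connected wild quiver $Q'$ with one vertex fewer. (See \cite{Kerner} for an account of these facts.) So $E^{\perp} \simeq \Db(kQ')$ has infinite spectrum by induction, and Lemma \ref{L:perpendicular}(i) completes the proof.
\end{proof}

\section{Orlov spectra of varieties}
\label{sec:varieties}

It remains to establish Theorem \ref{thm:B}. We take $\cG = \Qcoh X$ and $\cA = \coh X$. Points are closed, and $k(x)$ is the skyscraper sheaf at $x$.

\begin{Proposition}
\label{P:higher}
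If $X$ is a proper variety with $\dim X \geqslant 2$, then $\OSpec \Db(\coh X)$ is infinite.
\end{Proposition}

\begin{proof}
{\em Step 1: A generator made of ideal sheaves.} The cohomology sheaves of a generator of $\Db(\coh X)$ again form a generator. By d\'evissage, each coherent sheaf has a finite filtration whose factors are ideal sheaves on closed subvarieties of $X$, and each such factor is a quotient of one ideal sheaf of $X$ by another. So there are non-zero ideal sheaves $F_1 = \cO_X, F_2, \ldots, F_r$ whose direct sum is a generator.

Let $U$ be a dense open set of smooth points on which all $F_a$ equal $\cO_X$. Morphisms between non-zero ideal sheaves are given by rational functions. Since $X$ is proper,
\[
  H = \sum_{a,b} \Hom(F_a,F_b)
\]
is a finite dimensional space of regular functions on $U$. The endomorphism ring of a non-zero ideal sheaf is a finite dimensional subalgebra of the function field, so such a sheaf is a brick.

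{\em Step 2: Removing morphisms.} Let $I_Z$ be the ideal sheaf of a finite set $Z \subset U$. For $x \in U$ we have $\Hom(k(x),F_b) = \Ext^1(k(x),F_b) = 0$, because $F_b$ is free near the smooth point $x$ and $\dim X \geqslant 2$. Hence $\Hom(I_Z F_a, F_b) = \Hom(F_a,F_b)$, and for finite sets $Z, Z' \subset U$ we get
\begin{equation}
\label{equ:hom}
  \Hom(I_Z F_a, I_{Z'} F_b) = \{ \varphi \in \Hom(F_a,F_b) \mid \varphi \text{ vanishes on } Z' \setminus Z \}.
\end{equation}
Call a finite set $Z \subset U$ \emph{large} if it has at least two points and no non-zero function in $H$ vanishes on all of $Z$. The space \eqref{equ:hom} is zero whenever $Z' \setminus Z$ contains a large set. Since $H$ is finite dimensional, each non-empty open subset of $U$ contains a large set. We can therefore choose pairwise disjoint large sets
\[
  W'_1, \ldots, W'_r, \qquad W''_1, \ldots, W''_r, \qquad Z_0, Z_1, Z_2, \ldots.
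\]
Set $W' = \bigcup_a W'_a$ and $W'' = \bigcup_a W''_a$, and define
\[
  S_j = I_{Z_j}, \qquad Y_a = I_{W'_a \cup W''_a} F_a, \qquad Y' = I_{Z_0 \cup W'}, \qquad Y'' = I_{Z_0 \cup W''}.
\]
For each ordered pair of distinct objects on this list, other than $(Y',S_0)$ and $(Y'',S_0)$, the set $Z' \setminus Z$ in \eqref{equ:hom} contains a large set. So the only non-zero morphisms between distinct objects on the list are the scalar multiples of the inclusions $Y' \subset S_0$ and $Y'' \subset S_0$.

{\em Step 3: The leapfrog.} For each odd $i$, choose a non-constant function $u_i \colon Z_i \to k$ and view it as a morphism $\cO_X \to \cO_{Z_i}$. Pull back $0 \to S_i \to \cO_X \to \cO_{Z_i} \to 0$ along $u_i$ to get a class $\xi_i \in \Ext^1(\cO_X,S_i)$.

If $Z \subset U$ is finite and disjoint from $Z_i$, then the restriction of $\xi_i$ to $I_Z$ is non-zero. Otherwise the restriction of $u_i$ to $I_Z$ would lift to a morphism $I_Z \to \cO_X$. By \eqref{equ:hom} this lift would be a constant, and as $I_Z$ equals $\cO_X$ near $Z_i$, the function $u_i$ would be constant too.

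For odd $i$, define $M_{i-1}$ and $M_i$ by restricting $\xi_i$ to $S_{i-1}$ and to $S_{i+1}$, respectively. This gives a leapfrog. The restrictions of $\xi_1$ to $Y'$ and to $Y''$ are non-zero, so the inclusions of $Y'$ and $Y''$ into $S_0$ do not lift to $M_0$. With Step 2, it follows that
\[
  \cY = \{ Y_1, \ldots, Y_r, Y', Y'' \}
\]
is an anchor.

{\em Step 4: Generation.} We have $S_0/Y' \cong \bigoplus_{x \in W'} k(x)$ and $S_0/Y'' \cong \bigoplus_{x \in W''} k(x)$. So the thick subcategory generated by $\cY$ and $S_0$ contains $k(x)$ for each $x \in W' \cup W''$. It contains $Y_a$, and $F_a/Y_a$ is a direct sum of such skyscraper sheaves, so it contains each $F_a$. Thus $Y \oplus S_0$ is a generator. It is strong by Rouquier's theorem, and Theorem \ref{T:criterion} applies.
\end{proof}

On a curve there are morphisms $I_Z \to \cO_X$ with poles in $Z$, so \eqref{equ:hom} fails. We use line bundles of degree zero instead.

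\begin{Proposition}
\label{P:curves}
If $X$ is a smooth proper curve of genus $g \geqslant 2$, then $\OSpec \Db(\coh X)$ is infinite.
\end{Proposition}

\begin{proof}
Fix a point $p$ and write $\cO = \cO_X$. The line bundles $N$ of degree $0$ with $H^0(N(p)) \neq 0$ are the $\cO(q-p)$ with $q \in X$. They form a curve in the $g$-dimensional Jacobian, so we can choose pairwise non-isomorphic line bundles $L, S_1, S_2, \ldots$ of degree $0$ outside this curve. They are pairwise orthogonal, and each of them is orthogonal to $\cO$ and to $\cO(-p)$. By Riemann--Roch, $\Ext^1$ between any two line bundles of degree $0$ is non-zero.

Choose a non-split extension $S_0$ of $L$ by $\cO$, and a morphism $S_0 \to k(p)$ which is non-zero on $\cO$. Its kernel $Y$ fits into a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
  0 & \to & \cO(-p) & \to & Y & \to & L & \to & 0 \\
    &     & \downarrow & & \downarrow & & \| & & \\
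  0 & \to & \cO & \to & S_0 & \to & L & \to & 0.
\end{array}
\]
The lower row is a push-out of the upper row, so neither row splits. By Lemma \ref{L:bricks}, both $Y$ and $S_0$ are bricks. They are orthogonal to $S_j$ for $j \geqslant 1$, because the end terms of the rows are.

We have $\Hom(L,\cO) = 0$, and $\Hom(\cO(-p),\cO)$ is spanned by the inclusion. The inclusion does not extend to $Y$ since the lower row is non-split. Hence $\Hom(Y,\cO) = 0$. The upper row also gives $\Hom(Y,L) \cong k$, and so $\Hom(Y,S_0) \cong k$. Moreover,
\[
  \dim \Ext^1(Y,S_1) = -\chi(\cO(-p),S_1) - \chi(L,S_1) = (g-2) + (g-1) > 0.
\]
By Lemma \ref{L:hereditary}, there is a leapfrog with anchor $\{ Y \}$.

The thick subcategory generated by $Y \oplus S_0$ contains $k(p)$, and hence the vector bundles $S_0(ip)$ for all $i \in \ZZ$. Since $\cO(p)$ is ample, no non-zero object of $\D(\Qcoh X)$ is right orthogonal to all suspensions of these bundles. They therefore generate the subcategory of compact objects, which is $\Db(\coh X)$, see \cite[exa.\ 1.10, thm.\ 2.1]{Neeman}. So $Y \oplus S_0$ is a generator, and Theorem \ref{T:criterion} applies.
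\end{proof}

The spectrum of an elliptic curve is known exactly, as mentioned in the introduction. We include a short proof of the weaker statement we need, valid in any characteristic.

\begin{Proposition}
\label{P:elliptic}
If $X$ is an elliptic curve, then each generator $G$ of $\Db(\coh X)$ has $\gt(G) \leqslant 15$.
\end{Proposition}

\begin{proof}
Each indecomposable sheaf on $X$ is semistable, and some autoequivalence of $\Db(\coh X)$ takes it to a torsion sheaf $\cO_{mp}$, see \cite{Atiyah} and \cite{HP}. Torsion sheaves do not generate. So we can assume that $\gen{G}_1$ contains $\cO_{mp}$ and an indecomposable vector bundle $E$. Twisting a bundle by $\cO(mp)$ extends it by a direct sum of copies of $\cO_{mp}$. Hence $E' = E(3mp)$ lies in $\gen{G}_4$. By \eqref{equ:product}, it suffices to show $\gen{E \oplus E'}_4 = \Db(\coh X)$. Below, ghost means $(E \oplus E')$-ghost, and $\mu$ is the slope.

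Let $F$ be an indecomposable sheaf. Suppose that $F$ is torsion or $\mu(F) > \mu(E)+1$. Then $F$ is a quotient of a direct sum of copies of $E$. This is clear if $F$ is torsion, and otherwise it follows because $\Ext^1(E,F(-x))$ is dual to $\Hom(F(-x),E) = 0$ for each point $x$. So each ghost from $F$ to a sheaf is zero.

In the remaining case $\mu(F) < \mu(E')-1$, and the same argument for the dual bundles embeds $F$ into a direct sum of copies of $E'$. By Serre duality, a ghost $f$ between sheaves satisfies $\Hom(f,E') = 0$. So each ghost from a sheaf to $F$ is zero. In both cases, a composition of two ghosts between sheaves which passes through $F$ vanishes.

A composition of four ghosts is a matrix of sums of compositions of four ghosts between suspensions of indecomposable sheaves. As $\coh X$ is hereditary, a non-zero term has at most one factor of degree $1$, with all other factors of degree $0$. It then has two consecutive factors of degree $0$, which we have just ruled out. Now apply Lemma \ref{L:ghost}(iii).
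\end{proof}

\begin{Theorem}
\label{T:varieties}
Let $X$ be a proper variety.
\begin{enumerate}
\setlength\itemsep{4pt}
\item If $\dim X \geqslant 2$, then $\OSpec \Db(\coh X)$ is infinite.
\item If $X$ is smooth, then $\OSpec \Db(\coh X)$ is finite if and only if $X$ is a point or a curve of genus $0$ or $1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) is Proposition \ref{P:higher}, and with Proposition \ref{P:curves} it gives ``only if'' in part (ii). The spectrum of a point is $\{0\}$. The spectrum of $\mathbb{P}^1$ is finite by Theorem \ref{T:quivers} and Beilinson's equivalence $\Db(\coh \mathbb{P}^1) \simeq \Db(kK_2)$. Curves of genus $1$ are covered by Proposition \ref{P:elliptic}.
\end{proof}

\end{document}
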